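# A short proof of the Desargues criterion for two-valenced association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirasaka, Kim and Ponomarenko proved that every saturated Desarguesian two-valenced association scheme is schurian and separable. We give a short proof from the definitions. The required isomorphisms appear as the connected components of one graph, and a shortest-path argument replaces the piecewise construction and case analysis of the earlier proofs. The same argument proves Ponomarenko's criterion for coherent configurations with arbitrary valencies.

## 1. Introduction

### Definitions

Let $\Omega$ be a finite set and $S$ a partition of $\Omega\times\Omega$. Write $[\alpha,\beta]$ for the member of $S$ containing $(\alpha,\beta)$. The pair $\mathcal X=(\Omega,S)$ is an *(association) scheme* if $S$ contains the diagonal $1$, is closed under transposition $s\mapsto s^*$, and the number

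$$c_{rs}^t=|\{\gamma:\ [\alpha,\gamma]=r,\ [\gamma,\beta]=s\}|$$

depends only on $r$, $s$ and $t=[\alpha,\beta]$. Put $\alpha s=\{\beta:[\alpha,\beta]=s\}$. The *valency* of $s$ is $n_s=|\alpha s|=c_{ss^*}^1$. The *complex product* of $r$ and $s$ is $rs=\{t:c_{rs}^t>0\}$.

Let $(\Omega',S')$ be another scheme. A bijection $S\to S'$, $s\mapsto s'$, is an *algebraic isomorphism* if it preserves all the numbers $c_{rs}^t$. It is *induced* by a bijection $f:\Omega\to\Omega'$ if $[f(\beta),f(\gamma)]=[\beta,\gamma]'$ for all $\beta,\gamma$. The scheme $\mathcal X$ is *separable* if every algebraic isomorphism from it is induced by a bijection. It is *schurian* if its automorphisms, that is, the permutations inducing the identity of $S$, act transitively on each $s\in S$.

A scheme is *two-valenced* if its set of valencies is $\{1,k\}$ with $k>1$. In that case let $S_k=\{x\in S:n_x=k\}$, and write

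$$x\sim y\quad\text{if}\quad x,y\in S_k\ \text{ and }\ |x^*y|=k.$$

This relation is symmetric, since $y^*x=(x^*y)^*$, and it may have loops. Consider two conditions.

**(S)** For any $x_0,x_1,x_2,x_3\in S_k$, not necessarily distinct, there is $y\in S_k$ with $y\sim x_i$ for all $i$.

**(D)** Whenever $x\sim z\sim y$, $r\in x^*z$ and $s\in z^*y$, there are $q,u,v,w,t\in S$ with

$$
\begin{gathered}
u\in x^*q,\qquad v\in y^*q,\qquad w\in z^*q,\\
x^*z\cap uw^*=\{r\},\qquad z^*y\cap wv^*=\{s\},\qquad x^*y\cap uv^*=\{t\}.
\end{gathered}\tag{1}
$$

In [3], *saturated* means (S). *Desarguesian* means (D) with the additional requirements $q\sim x$, $q\sim y$, $q\sim z$ and $t\in rs$.

### Previous results

**Theorem A** (Hirasaka, Kim and Ponomarenko [3, Theorem 1.1]). *Every saturated Desarguesian two-valenced scheme is schurian and separable.*

This criterion grew out of work of Muzychuk and Ponomarenko [5] and of Chen and Ponomarenko [2], who treated special classes of schemes by determining their one-point extensions.

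The proof in [3] first studies products of matchings. It then splits $\Omega$ into three parts and defines a map by a different rule on each, choosing an auxiliary point for every point of the third part. Finally it checks in four cases that this map is an isomorphism. Ponomarenko [6, Theorem 4.1] later proved a version for arbitrary coherent configurations. That proof also builds the map in three stages and checks it case by case. I know of no simpler proof in the literature.

### What is new

The contribution is a simpler proof. It gives the following slightly stronger statement, which drops the additional requirements in (D) and needs less than an algebraic isomorphism.

**Theorem 1.** *Let $(\Omega,S)$ be a two-valenced scheme satisfying* (S) *and* (D). *Let $(\Omega',S')$ be a scheme, and let $s\mapsto s'$ be a bijection $S\to S'$ preserving valencies and complex products. Suppose $\alpha,\rho\in\Omega$ and $\alpha',\rho'\in\Omega'$ satisfy $[\alpha,\rho]'=[\alpha',\rho']$. Then $s\mapsto s'$ is induced by a bijection $f$ with $f(\alpha)=\alpha'$ and $f(\rho)=\rho'$.*

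A bijection preserving complex products preserves their neutral element $1$. It also preserves transposition, because $s^*$ is the only $t$ with $1\in st$. Hence an algebraic isomorphism preserves both products and valencies, and Theorem 1 gives separability. Applied to the identity of $S$, it gives schurity. **So Theorem 1 implies Theorem A.**

The idea is to take all candidate pairs (point, image) as the vertices of a graph and show that each connected component already gives an isomorphism. There is then no piecewise map to define or verify. We use no products of matchings, point extensions or outside results.

Two ingredients have precedents. The lemma below and its proof are essentially the first case of [6, Lemma 3.2]. Using a common neighbour of four vertices to compare paths is familiar from matching configurations [2, Section 4] and from the simple connectivity of 4-conic complexes [1, Proposition 7]. Viewing an isomorphism as a set of mutually compatible pairs is classical; see [4].

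## 2. Proof of Theorem 1

For $x,y\in S$, let $T(x,y)$ be the table with rows $\beta\in\alpha x$, columns $\gamma\in\alpha y$ and entries $[\beta,\gamma]$. We use the regularity of a scheme in the following form.

**(T)** *Every row and every column of $T(x,y)$ has $x^*y$ as its set of entries.*

Indeed, $r$ occurs $c_{yr^*}^x$ times in each row and $c_{xr}^y$ times in each column. Each of these numbers, like $c_{x^*y}^r$, is positive exactly when some triple of points has $[\alpha_0,\beta_0]=x$, $[\alpha_0,\gamma_0]=y$ and $[\beta_0,\gamma_0]=r$.

In particular, $T(x,y)$ is a Latin square if $x\sim y$, and $|x^*y|=1$ if $n_x=1$.

**Lemma.** *Suppose that $x\sim z\sim y$ and that* (1) *holds. If $\beta\in\alpha x$, $\gamma\in\alpha z$ and $\delta\in\alpha y$ satisfy $[\beta,\gamma]=r$ and $[\gamma,\delta]=s$, then $[\beta,\delta]=t$.*

*Proof.* By (T), choose $\varepsilon\in\alpha q$ with $[\gamma,\varepsilon]=w$. Then choose $\beta_1\in\alpha x$ and $\delta_1\in\alpha y$ with $[\beta_1,\varepsilon]=u$ and $[\delta_1,\varepsilon]=v$. The three equalities in (1) give

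$$[\beta_1,\gamma]=r,\qquad[\gamma,\delta_1]=s,\qquad[\beta_1,\delta_1]=t.$$

Since $T(x,z)$ and $T(z,y)$ are Latin squares, $\beta_1=\beta$ and $\delta_1=\delta$. ∎

### The graph

Let

$$P=\{(\beta,\beta')\in\Omega\times\Omega':\ [\alpha,\beta]'=[\alpha',\beta']\}.$$

A prime on a point only indicates that it belongs to $\Omega'$. We say that $(\beta,\beta')\in P$ lies *over* $\beta$ and has *type* $[\alpha,\beta]$. Two pairs $(\beta,\beta')$ and $(\gamma,\gamma')$ in $P$ are *compatible* if $[\beta,\gamma]'=[\beta',\gamma']$. Compatibility is reflexive and symmetric, and it has a lifting property.

**(L)** *Given $p\in P$ and $\gamma\in\Omega$, some pair in $P$ over $\gamma$ is compatible with $p$.*

Indeed, let $p=(\beta,\beta')$ have type $x$, and let $\gamma\in\alpha y$. Then $[\beta,\gamma]'\in (x')^*y'$, so by (T) this entry occurs in row $\beta'$ of the table $T(x',y')$ based at $\alpha'$.

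Let $\Gamma$ be the graph whose vertices are the pairs with type in $S_k$. Vertices of types $x$ and $y$ are *adjacent* if they are compatible and $x\sim y$. Loops are allowed.

**Step 1. Two vertices with a common neighbour are compatible.**

Let $(\beta,\beta')$ and $(\delta,\delta')$, of types $x$ and $y$, be adjacent to $(\gamma,\gamma')$, of type $z$. Apply (D) with $r=[\beta,\gamma]$ and $s=[\gamma,\delta]$. The conditions $x\sim z\sim y$ and (1) involve only valencies, products and transposes, so they also hold for the primed relations. The lemma, applied in each scheme, gives $[\beta,\delta]=t$ and $[\beta',\delta']=t'$.

**Step 2. Any two vertices in the same component are compatible.**

By Step 1, it suffices to show that no two vertices are at distance three. Suppose that $p_0p_1p_2p_3$ is a shortest path, with types $x_0,\dots,x_3$. By (S), choose $y$ with $y\sim x_i$ for all $i$. By (L), $p_0$ has a neighbour $p$ of type $y$.

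If $p$ is adjacent to $p_i$, where $i<3$, then $p$ is compatible with $p_{i+1}$ by Step 1. It is therefore adjacent to $p_{i+1}$, since $y\sim x_{i+1}$. Thus $p$ is adjacent to $p_1$, $p_2$ and $p_3$ in turn, and $p_0\,p\,p_3$ is a shorter route, a contradiction.

**Step 3. Every component gives an isomorphism.**

Let $C$ be a component of $\Gamma$. Let $F$ consist of $C$ and all pairs in $P$ whose type has valency $1$. A pair of the latter kind is compatible with every pair in $P$, because $x^*y$ and $(x')^*y'$ are corresponding singletons when $n_x=1$. By Step 2, all members of $F$ are therefore mutually compatible.

The set $F$ contains a pair over every point $\gamma$. To see this, fix $p\in C$, say of type $x$, and let $\gamma\in\alpha y$. If $n_y=1$, apply (L). Otherwise choose $z$ with $x\sim z\sim y$ by (S), and apply (L) twice to walk from $p$ through a vertex of type $z$ to a vertex over $\gamma$.

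For $(\gamma,\gamma'),(\delta,\delta')\in F$, compatibility gives

$$\gamma=\delta\iff[\gamma,\delta]=1\iff[\gamma',\delta']=1\iff\gamma'=\delta'.$$

So $F$ is the graph of an injection $f:\Omega\to\Omega'$. It is a bijection because $|\Omega|=\sum_s n_s=|\Omega'|$, and it induces $s\mapsto s'$ by compatibility.

Finally, $(\alpha,\alpha')\in F$. If $(\rho,\rho')$ is a vertex of $\Gamma$, take $C$ to be its component. Otherwise $(\rho,\rho')\in F$ for every $C$, and a component exists since $S_k\ne\varnothing$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Arbitrary valencies

This section is not needed for Theorem A. It shows that the same three steps also replace the construction and case analysis in [6].

A *coherent configuration* is defined like a scheme, except that the diagonal need only be a union of members of $S$. Property (T) holds with the same proof. An algebraic isomorphism extends linearly to an isomorphism of the algebras spanned by the adjacency matrices. This extension preserves the identity matrix and the all-ones matrix $J$, and $J^2=|\Omega|J$. Hence an algebraic isomorphism preserves $|\Omega|$, the relations contained in the diagonal and, as before, transposition.

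Fix $\alpha\in\Omega$. Write $\gamma\to\beta$ if the entry $[\beta,\gamma]$ occurs only once in its column. In other words, $c_{xr}^z=1$, where $x=[\alpha,\beta]$, $z=[\alpha,\gamma]$ and $r=[\beta,\gamma]$.

**Theorem 2.** *Let $(\Omega,S)$ be a coherent configuration with base point $\alpha$. Assume the following.*

**(S′)** *For any points $\beta_0,\dots,\beta_3$, not necessarily distinct, there is $\gamma$ with $\gamma\to\beta_i$ for all $i$.*

**(D′)** *Whenever $\beta\leftarrow\gamma\to\delta$, there are $q,u,v,w,t$ satisfying* (1) *for $x=[\alpha,\beta]$, $z=[\alpha,\gamma]$, $y=[\alpha,\delta]$, $r=[\beta,\gamma]$ and $s=[\gamma,\delta]$.*

*Then every algebraic isomorphism $s\mapsto s'$ to a coherent configuration is induced by a bijection taking $\alpha$ to any prescribed $\alpha'$ with $[\alpha,\alpha]'=[\alpha',\alpha']$.*

Theorem 4.1 of [6] is this statement with the conclusion of (D′) assumed for all triples $\beta,\gamma,\delta$.

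*Proof.* Define $P$ and compatibility as before. Then $(\alpha,\alpha')\in P$, and (L) holds with the same proof. For $p_1,p_2\in P$, write $p_1\to p_2$ if they are compatible and the arrow holds between their first coordinates. It then holds between their second coordinates too.

Call a point $\beta\in\alpha x$, and every pair over it, *heavy* if $|\alpha x|$ is as large as possible. Suppose $\gamma\to\beta$ and $\beta$ is heavy. Put $z=[\alpha,\gamma]$ and $r=[\beta,\gamma]$. As in [6, Lemma 2.8], counting the entries $r$ in $T(x,z)$ gives

$$|\alpha x|\,c_{zr^*}^x=|\alpha z|\le|\alpha x|.$$

Hence $\gamma$ is heavy and $\beta\to\gamma$. We write $\leftrightarrow$ for an arrow between heavy pairs.

*Step 1. If $p_1\leftarrow p\to p_2$, then $p_1$ and $p_2$ are compatible.* The proof of the lemma uses $x\sim z\sim y$ only to conclude that $\beta_1=\beta$ and $\delta_1=\delta$. These equalities follow equally from $\beta\leftarrow\gamma\to\delta$. So the earlier Step 1 applies, with (D′) in place of (D).

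*Step 2. If $p_0\leftarrow p_1\leftrightarrow p_2\to p_3$, then $p_0\leftarrow p\to p_3$ for some heavy $p$.* By (S′), choose a point with arrows to all four first coordinates. By (L), choose a pair $p$ over it compatible with $p_1$. Then $p\leftrightarrow p_1$. Step 1 at $p_1$ gives $p\to p_0$ and $p\leftrightarrow p_2$, and Step 1 at $p_2$ gives $p\to p_3$.

*Step 3.* By (L) there is a heavy pair $b\in P$. Put

$$F=\{e\in P:\ b\leftrightarrow p\to e\ \text{ for some }p\}.$$

By (S′) and two applications of (L), $F$ contains a pair over every point. Any $e_1,e_2\in F$ are joined by a chain

$$e_1\leftarrow p_1\leftrightarrow b\leftrightarrow p_2\to e_2.$$

Shortening it twice by Step 2 and then applying Step 1 shows that $e_1$ and $e_2$ are compatible. As before, $F$ is the graph of a bijection inducing $s\mapsto s'$. This bijection takes $\alpha$ to $\alpha'$, because $(\alpha,\alpha')$ is the only pair in $P$ over $\alpha$. ∎
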